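\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,bm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Rmk}[Thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\h}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\begin{center}
{\Large\bf A short construction of the bifurcation curves\\
of a logistic equation up to and across\\ the second eigenvalue}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\bf Abstract}
\end{center}
We give a short, self-contained proof of Gir\~ao's description of the steady
states of a diffusive logistic equation with harvesting, for linear growth rates
between $\lambda_1$ and $\lambda_2+\delta$. Here $\lambda_1$ and $\lambda_2$ are
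the two lowest Dirichlet eigenvalues of the domain. The solution set is shown to
be connected by maximizing the harvesting level on each of its components. An a
priori bound, linear in the harvesting level, takes the place of the blow-up
analysis near $\lambda_2$. It also shows that the harvesting function need not
be positive almost everywhere.

\section{Introduction}

The steady states of a population that diffuses, grows logistically and is
harvested at a constant yield satisfy
\begin{equation}\label{eq}
-\Delta u=au-f(u)-ch\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega.
\end{equation}
For a given growth rate $a$, one would like to know all the pairs $(c,u)$ that
solve this problem. Let $\lambda_1<\lambda_2\leq\lambda_3\leq\ldots$ be the
Dirichlet eigenvalues of $-\Delta$ in $\Omega$.

Oruganti, Shi and Shivaji \cite{OSS} found the curve of positive solutions for
quadratic $f$ and $a$ slightly above $\lambda_1$. Gir\~ao \cite{G} admitted
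solutions that change sign and described the whole solution set for
$a<\lambda_2+\delta$. With P\'erez-Llanos \cite{GP} he then treated harvesting
functions orthogonal to the first eigenfunction. Our purpose is to give a
simpler proof of the three main theorems of \cite{G}.

Below $\lambda_2$ the problem is of the type studied by Ambrosetti and Prodi
\cite{AP} and by Berger and Podolak \cite{BP}. For a closely related model with
$h>0$, Korman \cite{K} parametrizes all solutions by $\int uh$. He needs $a$ to
stay below a constant which is smaller than $\lambda_2$ unless $h$ is a first
eigenfunction. We know of no proof of the theorems below, in their full range,
other than the one in \cite{G}.

We keep the setting of that paper. The domain $\Omega\subset\R^N$, $N\geq1$, is
bounded and smooth, and solutions are sought in
$\h=\{u\in W^{2,p}(\Omega):u|_{\partial\Omega}=0\}$, where $p>N$. The following
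hypotheses are always in force.
\begin{enumerate}
\item[{\bf (i)}] $f$ is of class $C^2$ on $\R$.
\item[{\bf (ii)}] For some $M\geq0$, $f$ vanishes on $]-\infty,M]$ and is
positive on $]M,+\infty[$.
\item[{\bf (iii)}] $f$ is convex.
\item[{\bf (iv)}] $f(s)/s\to+\infty$ as $s\to+\infty$.
\item[{\bf (a)}] $h\in L^\infty(\Omega)$.
\item[{\bf (b)}] $h$ is nonnegative and is not zero almost everywhere.
\end{enumerate}
Given a solution, let $\mu_1<\mu_2\leq\ldots$ be the Dirichlet eigenvalues of
$$L=-\Delta-a+f'(u).$$
The solution is \emph{stable} if $\mu_1>0$ and \emph{degenerate} if some $\mu_k$
is zero. Its \emph{Morse index} is the number of negative $\mu_k$.

For fixed $a$, let $\cM\subset\R\times\h$ be the set of solutions $(c,u)$. We
call $\cM$ a \emph{line} if it is a one dimensional $C^1$ submanifold
homeomorphic to $\R$. Its \emph{consecutive pieces} are disjoint arcs or points
that cover it, listed in the order in which they are met. A \emph{graph over} an
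interval $J$ is a set $\{(c,u(c)):c\in J\}$ with $u\in C^1(J;\h)$.

\begin{Thm}[{\cite[Theorem~1.1]{G}}]\label{below}
For $\lambda_1<a<\lambda_2$, the set $\cM$ is a line with consecutive pieces
$\cM^\sharp$, $\{\bm p_*\}$, $\cM^*$, where
\begin{itemize}
\item $\cM^\sharp$ is a graph over $]-\infty,c_*[$, made of nondegenerate
solutions of Morse index one;
\item $\bm p_*=(c_*,u_*)$ is degenerate, of Morse index zero;
\item $\cM^*$, the set of stable solutions, is a graph over $]-\infty,c_*[$.
\end{itemize}
\end{Thm}

From $\lambda_2$ on, two more hypotheses are needed.
\begin{enumerate}
\item[{\bf ($\bm\alpha$)}] The eigenspace of $\lambda_2$ is spanned by a single
function $\psi$.
\item[{\bf (c)}] $\int h\psi\neq0$.
\end{enumerate}
We scale $\psi$ so that $\max\psi=1$, put $\beta=-\min\psi>0$, and set
$$
I_0=\Bigl[-\frac M\beta,M\Bigr],\qquad
\cL=\{(0,t\psi):t\in I_0\}=\{(0,u):u\in\R\psi,\ u\leq M\}.
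$$
Replacing $\psi$ by $-\psi/\beta$ preserves both the normalization and $\cL$.
So, whenever {\bf (c)} holds, we may and do assume that
\begin{equation}\label{sign}
\int h\psi<0.
\end{equation}

\begin{Thm}[{\cite[Theorem~1.2]{G}}]\label{at}
Assume also {\rm\bf ($\bm\alpha$)} and {\rm\bf (c)}. For $a=\lambda_2$, the set
$\cM$ is a line with consecutive pieces $\cM^\flat$, $\cL$, $\cM^\sharp$,
$\{\bm p_*\}$, $\cM^*$, where
\begin{itemize}
\item $\cM^\flat$ and $\cM^\sharp$ are graphs over $]-\infty,0[$ and $]0,c_*[$
respectively, made of nondegenerate solutions of Morse index one;
\item the points of $\cL$ are degenerate, of Morse index one;
\item $\bm p_*$ and $\cM^*$ are as in {\rm Theorem~\ref{below}}.
\end{itemize}
\end{Thm}

\begin{Thm}[{compare \cite[Theorem~1.4]{G}}]\label{above}
Assume also {\rm\bf ($\bm\alpha$)} and {\rm\bf (c)}, with the
convention~\eqref{sign}. There is a $\delta>0$ such that, for
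$\lambda_2<a<\lambda_2+\delta$, the set $\cM$ is a line with consecutive pieces
$$
\cM^\flat,\quad\{\bm p_\flat\},\quad\cM^\natural,\quad\{\bm p_\sharp\},\quad
\cM^\sharp,\quad\{\bm p_*\},\quad\cM^*,
$$
where
\begin{itemize}
\item $\bm p_\flat=(c_\flat,u_\flat)$ and $\bm p_\sharp=(c_\sharp,u_\sharp)$ are
degenerate, of Morse index one;
\item $\cM^\flat$ and $\cM^\sharp$ are graphs over $]-\infty,c_\flat[$ and
$]c_\sharp,c_*[$ respectively, made of nondegenerate solutions of Morse index
one;
\item $\cM^\natural$ is made of solutions of Morse index one or two, and has a
$C^1$ parametrization
$$
t\mapsto\bigl(c^\natural(t),t\psi+y^\natural(t)\bigr),\qquad
-\frac M\beta-\eps_\flat<t<M+\eps_\sharp,
$$
with $\eps_\flat,\eps_\sharp>0$, $\int y^\natural(t)\psi=0$ and
$(c^\natural)'(0)<0$, which tends to $\bm p_\flat$ at the left endpoint and to
$\bm p_\sharp$ at the right endpoint;
\item $\bm p_*$ and $\cM^*$ are as in {\rm Theorem~\ref{below}}.
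\end{itemize}
For every $c$ close enough to zero there are at least four solutions.
\end{Thm}

\begin{Rmk}
In {\rm\cite{G}} the last theorem has the further hypothesis that $h>0$ almost
everywhere. We do not use it.
\end{Rmk}

The proof in \cite{G} first follows the positive solutions with $c=0$, and then
the degenerate solutions of Morse index zero, as $a$ varies down to $\lambda_1$.
This gives the uniqueness of $\bm p_*$. Near $\lambda_2$ it classifies the
solutions with $c=0$, builds a second curve of degenerate solutions, and rules
out degenerate solutions with $c\to-\infty$ by means of a limit equation. We
replace these steps by two observations. First, $c$ has a maximum on each
component of $\cM$, and by convexity a solution with $\mu_1=0$ is the strict
maximum point of $c$ on all of $\cM$. Second, $u$ and $f(u)$ are $O(1+|c|)$.
When $\mu_2\leq0$ and $a\to\lambda_2$, testing the equation with $\psi$ then
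gives $c=o(1+|c|)$, that is, $c\to0$.

Several ingredients come from earlier work. Testing a convexity inequality with
the first eigenfunction of $L$ is a classical device for convex problems; see
for instance \cite{CR,B}. From \cite{G} we take the estimate at the maximum of
$u$ (Claim~8.2; see also \cite[Section~4]{GP}, where $u/|c|$ is estimated), the
upper bound for $c$, the use of test functions that converge to $\psi$
(Claim~8.3), the coordinates near $\cL$ (Lemma~7.3), and identity
\eqref{tangent} below. All of these are proved here. We quote only textbook
facts.

Section~\ref{prelim} contains those facts and the a priori bound. In
Section~\ref{fold} we give a criterion for $\cM$ to be a line and deduce
Theorem~\ref{below}. In Section~\ref{second} we place all solutions with
$\mu_2\leq0$ on one arc near $\cL$. Theorems~\ref{at} and~\ref{above} are proved
together in Section~\ref{final}.

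Integrals without a domain are over $\Omega$, and $\|\cdot\|_q$ is the norm of
$L^q(\Omega)$. We write $\phi$ for a positive eigenfunction of $\lambda_1$, and
$C$ for positive constants that may change from line to line.

\section{The linearized problem and an a priori bound}\label{prelim}

By {\bf (i)}--{\bf (iii)}, the functions $f$ and $f'$ are nonnegative and
nondecreasing, $f(s)\leq sf'(s)$ for all $s$, and $f'=f''=0$ on $]-\infty,M]$.

The space $\h$ is compactly embedded in $C^1(\bar\Omega)$, and
$\|u\|_\h\leq C\|\Delta u\|_p$ for $u\in\h$. The Fredholm alternative holds: the
range of $L:\h\to L^p(\Omega)$ consists of the functions orthogonal to its
kernel (see \cite[Chapters~7--9]{GT}). Let $w_k$ be $L^2$-orthonormal
eigenfunctions for the $\mu_k$, with $w_1>0$ in $\Omega$. Each $\mu_k$ depends
continuously on $(a,u)$. Where $\mu_k$ is simple, so does $w_k\in L^2(\Omega)$,
up to its sign (see \cite[Section~IV.3]{Ka}). The min-max principle gives
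\begin{equation}\label{minmax}
\lambda_k-a\leq\mu_k\leq\lambda_k-a+\|f'(u)\|_\infty.
\end{equation}
Along a $C^1$ curve $t\mapsto(c(t),u(t))$ in $\cM$ we have $Lu'=-c'h$. Testing
with $w_k$, we get
\begin{equation}\label{tangent}
\mu_k\int u'w_k=-c'\int hw_k.
\end{equation}
We also recall that a connected metrizable one dimensional manifold without
boundary is homeomorphic to $\R$ or to a circle.

\begin{Lem}[A bound linear in $c$]\label{bound}
Let $A\subset\,]\lambda_1,+\infty[$ be compact. There is a constant $C$ such
that all solutions with $a\in A$ satisfy
$$
c\leq C,\qquad \|u\|_\h+\|f(u)\|_\infty\leq C(1+|c|).
$$
For each $c_0$, the solutions $(a,c,u)$ with $a\in A$ and $c\geq c_0$ form a
compact subset of $\R^2\times\h$.
\end{Lem}

\begin{proof}
Put $m=\max_{\bar\Omega}u\geq0$ and $c^-=\max\{-c,0\}$. We claim that
$$f(m)\leq am+c^-\|h\|_\infty.$$
If not, then $m>0$ and the right side of \eqref{eq} is negative on $\{u>k\}$ for
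some $k\in\,]0,m[$. Testing with $(u-k)^+$ gives $\int|\nabla(u-k)^+|^2<0$,
which is absurd. By {\bf (iv)} we also have $f(m)\geq(a+1)m-C$. Hence
$$
m\leq C(1+c^-),\qquad 0\leq f(u)\leq f(m)\leq C(1+c^-).
$$
Testing \eqref{eq} with $\phi$ gives $c\int h\phi\leq(a-\lambda_1)\int u\phi$.
Since $u\leq2m-|u|$,
$$
c\int h\phi+(a-\lambda_1)\int|u|\phi\leq C(1+c^-).
$$
As $\int h\phi>0$, it follows that $c\leq C$ and $\int|u|\phi\leq C(1+|c|)$.

The embedding $\h\subset L^p(\Omega)$ is compact, and $\int|u|\phi$ is a
continuous norm on $L^p(\Omega)$. So Ehrling's inequality holds: for each
$\eta>0$ there is a $C_\eta$ with
$\|u\|_p\leq\eta\|u\|_\h+C_\eta\int|u|\phi$ on $\h$. We insert this, with $\eta$
small, in
$$
\|u\|_\h\leq C\|\Delta u\|_p\leq C\|u\|_p+C(1+|c|)
$$
and obtain the bound for $\|u\|_\h$.

A sequence of solutions with $a\in A$ and $c\geq c_0$ therefore has a
subsequence along which $a$ and $c$ converge and $u$ converges uniformly. The
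right side of \eqref{eq} then converges in $L^p(\Omega)$, so $u$ converges in
$\h$, and the limit is a solution.
\end{proof}

\section{The turning point and global bifurcation below $\lambda_2$}\label{fold}

In this section $a>\lambda_1$ is fixed.

\begin{Lem}[Degenerate solutions of Morse index zero maximize $c$]\label{convex}
If $\mu_1=0$ at $(c,u)\in\cM$, then $d<c$ for every other $(d,v)\in\cM$. In
particular, $\mu_1$ has at most one zero on $\cM$.
\end{Lem}

\begin{proof}
Let $L$ and $w_1$ correspond to $u$. Subtracting the two equations, we find
$L(v-u)+r=(c-d)h$, where
\begin{align*}
r&=f(v)-f(u)-f'(u)(v-u)\\
&=(v-u)^2\int_0^1(1-\theta)f''\bigl(u+\theta(v-u)\bigr)\,d\theta\ \geq\ 0.
\end{align*}
Testing with $w_1$ gives $\int rw_1=(c-d)\int hw_1$, so $d\leq c$.

Suppose $d=c$. Then $r\equiv0$, so $v-u$ is a nonzero multiple of $w_1$ and has
no zero in $\Omega$. The formula for $r$ now gives $f''(u)\equiv0$. Thus $f'(u)$
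is constant, equal to its boundary value $f'(0)=0$. But then
$\mu_1=\lambda_1-a<0$, a contradiction.
\end{proof}

Every other degenerate solution belongs to the closed set
$$\cK_a=\{(c,u)\in\cM:\mu_2\leq0\}.$$

\begin{Prop}[A criterion for $\cM$ to be a line]\label{line}
Suppose that each point of $\cK_a$ has a neighborhood in $\cM$ which is a one
dimensional $C^1$ submanifold, and can be joined within $\cM$ to a solution with
a larger value of $c$. Then $\cM$ is a line with consecutive pieces
$$\{\mu_1<0\},\qquad\{\bm p_*\}=\{\mu_1=0\},\qquad\cM^*=\{\mu_1>0\}.$$
The function $c$ has its maximum $c_*>0$ at $\bm p_*$ and tends to $-\infty$ at
both ends of $\cM$. Every open arc of nondegenerate solutions is a graph. In
particular, $\cM^*$ is a graph over $]-\infty,c_*[$.
\end{Prop}

\begin{proof}
Near a nondegenerate solution, $\cM$ is a graph over an open interval, by the
Implicit Function Theorem. At a solution with $\mu_1=0$, the linearization
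$(\gamma,v)\mapsto Lv+\gamma h$ of \eqref{eq} is onto and has kernel
$\R(0,w_1)$, because $\int hw_1>0$. Near such a point $\cM$ is a $C^1$ curve
with tangent $(0,w_1)$. The remaining points are in $\cK_a$. So $\cM$ is a one
dimensional $C^1$ submanifold, and it contains $(0,0)$.

The components of $\cM$ are closed, so by Lemma~\ref{bound} the function $c$
attains a maximum on each of them. A maximum point must be degenerate, and by
hypothesis it is not in $\cK_a$. Hence $\mu_1=0$ there. By Lemma~\ref{convex},
there is only one component, $\mu_1$ has exactly one zero $\bm p_*=(c_*,u_*)$,
and $c<c_*$ at all other solutions. Since $\mu_1<0$ at $(0,0)$, we have $c_*>0$.

Parametrize $\cM$ near $\bm p_*$ so that $u(0)=u_*$ and $u'(0)=w_1$. For $k=1$
and small $|t|$, both integrals in \eqref{tangent} are positive, so $\mu_1$ has
the sign of $-c'$. As $c$ has a strict maximum at $t=0$, its derivative takes
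both signs in every neighborhood of $0$. The open sets $\{\mu_1<0\}$ and
$\{\mu_1>0\}$ are therefore nonempty, and removing $\bm p_*$ disconnects $\cM$.
So $\cM$ is not a circle. It is a line, and these two sets are its two halves.

The sets $\{c\geq c_0\}$ are compact, so $c\to-\infty$ at both ends. On an open
arc of nondegenerate solutions $c$ is a local coordinate. It is thus strictly
monotone, and the arc is a graph.
\end{proof}

\begin{proof}[Proof of {\rm Theorem~\ref{below}}]
By \eqref{minmax}, $\mu_2\geq\lambda_2-a>0$ on $\cM$. So $\cK_a$ is empty and
Proposition~\ref{line} applies. On $\cM^\sharp=\{\mu_1<0\}$ we have
$\mu_1<0<\mu_2$. Its points are nondegenerate, of Morse index one, and it is a
graph over $]-\infty,c_*[$.
\end{proof}

\section{Solutions with a nonpositive second eigenvalue}\label{second}

From now on {\bf ($\bm\alpha$)} and \eqref{sign} hold.

\begin{Lem}[$\cK_a$ approaches $\cL$]\label{key}
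If $a_n\to\lambda_2$ and $(c_n,u_n)\in\cK_{a_n}$, then the distance from
$(c_n,u_n)$ to $\cL$ in $\R\times\h$ tends to zero. Moreover,
$\cK_{\lambda_2}=\cL$.
\end{Lem}

\begin{proof}
At $(a_n,u_n)$, the quadratic form of $L$ is nonpositive on the span of $w_1$
and $w_2$. Choose $\xi_n$ in this plane with $\int\xi_n\phi=0$,
$\|\xi_n\|_2=\|\psi\|_2$ and $\int\xi_n\psi\geq0$. Then
$$
\int\bigl(|\nabla\xi_n|^2-\lambda_2\xi_n^2\bigr)+\int f'(u_n)\xi_n^2
\leq(a_n-\lambda_2)\int\psi^2\to0.
$$
The second integral is nonnegative. Since $\xi_n$ is orthogonal to $\phi$, the
first is at least $(\lambda_3-\lambda_2)\,{\rm dist}_{L^2}(\xi_n,\R\psi)^2$.
Hence
$$
\|\xi_n-\psi\|_2\to0\qquad\text{and}\qquad\int f'(u_n)\xi_n^2\to0.
$$
Let $g_n=f(u_n)/(1+|c_n|)$. By Lemma~\ref{bound} and the inequality
$f(s)\leq sf'(s)$, we have both $0\leq g_n\leq C$ and $g_n\leq Cf'(u_n)$. So
$g_n^2\leq Cf'(u_n)$, and
\begin{equation}\label{small}
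\|g_n\psi\|_2\leq\|g_n\xi_n\|_2+C\|\psi-\xi_n\|_2\to0.
\end{equation}
Now test \eqref{eq} with $\psi$. By Lemma~\ref{bound} and \eqref{small},
$$
\frac{c_n}{1+|c_n|}\int h\psi
=(a_n-\lambda_2)\int\frac{u_n}{1+|c_n|}\,\psi-\int g_n\psi\to0.
$$
Since $\int h\psi\neq0$, we conclude that $c_n\to0$.

By Lemma~\ref{bound} the sequence $(u_n)$ is precompact in $\h$. Let $u$ be a
limit point. From \eqref{small}, $f(u)\psi\equiv0$. The function $\psi$ is real
analytic in $\Omega$, so it is nonzero on a dense set, and $f(u)\equiv0$. Thus
$u\leq M$ and $-\Delta u=\lambda_2u$, which means that $(0,u)\in\cL$. This
proves the first assertion.

Constant sequences give $\cK_{\lambda_2}\subset\cL$. Conversely, for
$a=\lambda_2$ the points of $\cL$ are solutions with $f'(u)\equiv0$, and so
$\mu_2=0$ at them.
\end{proof}

\begin{Lem}[An arc that contains $\cK_a$]\label{arc}
There are $\eps,\delta>0$ such that, for $\lambda_2\leq a<\lambda_2+\delta$, the
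set $\cM$ contains a $C^1$ arc
$$
\Gamma_a(t)=(c_a(t),u_a(t)),\qquad t\in I=\Bigl[-\frac M\beta-\eps,M+\eps\Bigr],
$$
with $\int(u_a(t)-t\psi)\psi=0$, $\Gamma_a(0)=(0,0)$, and the following
properties.
\begin{enumerate}
\item[{\rm (A)}] Along the arc, $\mu_1<0<\mu_3$ and
${\rm sign}\,c_a'={\rm sign}\,\mu_2$.
\item[{\rm (B)}] $\Gamma_a({\rm int}\,I)$ is open in $\cM$ and contains $\cK_a$.
\item[{\rm (C)}] $c<c_a(M+\eps)$ for every $(c,u)\in\cK_a$.
\item[{\rm (D)}] Let $t\in I_0$. Then $\Gamma_{\lambda_2}(t)=(0,t\psi)$, and
$\mu_2<0$ at $\Gamma_a(t)$ if $a>\lambda_2$.
\end{enumerate}
\end{Lem}

\begin{proof}
Put $\ell(u)=\int u\psi\big/\int\psi^2$, and define a $C^1$ map
$\Phi:\R^2\times\h\to\R^2\times L^p(\Omega)$ by
$$
\Phi(a,c,u)=\bigl(a,\ \ell(u),\ -\Delta u-au+f(u)+ch\bigr).
$$
At each point of the compact set $Z=\{\lambda_2\}\times\cL$, the derivative of
the last two components with respect to $(c,u)$ is
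$$
T(\gamma,v)=\bigl(\ell(v),\ -\Delta v-\lambda_2v+\gamma h\bigr).
$$
This is an isomorphism. Indeed, in the equation $T(\gamma,v)=(s,g)$ the Fredholm
condition $\gamma\int h\psi=\int g\psi$ determines $\gamma$. Then $v$ is
determined up to a multiple of $\psi$, which is fixed by $\ell(v)=s$. So $\Phi$
is a local diffeomorphism at each point of $Z$.

Also, $\Phi$ is injective on $Z$, as
$\Phi(\lambda_2,0,t\psi)=(\lambda_2,t,0)$. It is then injective near $Z$.
Otherwise, a sequence of pairs of distinct points with equal images would
converge to a single point of $Z$, against local injectivity. Thus $\Phi$ is a
diffeomorphism from an open neighborhood $U$ of $Z$ onto an open set. For small
$\eps$ we define $\Gamma_a$ by
$$
(a,\Gamma_a(t))=(\Phi|_U)^{-1}(a,t,0),\qquad|a-\lambda_2|\leq\eps,\quad t\in I.
$$
We take $\eps$ so small that $(a,0,0)\in U$ for these $a$. Then
$\Gamma_a(0)=(0,0)$.

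(A) For $a=\lambda_2$ and $t\in I_0$ we have $\Gamma_a(t)=(0,t\psi)$ and
$\Gamma_a'(t)=T^{-1}(1,0)=(0,\psi)$. At these points
$\mu_k=\lambda_k-\lambda_2$, and we may take $w_2=\psi/\|\psi\|_2$. By
continuity and \eqref{sign}, if $\eps$ is small then
$$
\mu_1<0<\mu_3\qquad\text{and}\qquad\int u_a'w_2>0>\int hw_2
$$
for all $|a-\lambda_2|\leq\eps$ and $t\in I$. Now (A) follows from
\eqref{tangent} with $k=2$. We fix $\eps$, and show that (B)--(D) hold for $a$
close enough to $\lambda_2$.

(B) The set $V=\{(a,c,u)\in U:\ell(u)\in{\rm int}\,I\}$ is an open neighborhood
of $Z$, and $\Gamma_a({\rm int}\,I)=\{(c,u)\in\cM:(a,c,u)\in V\}$. So (B)
follows from Lemma~\ref{key}.

(C) Since $\cK_{\lambda_2}=\cL$, property (A) gives $c_{\lambda_2}'>0$ on
$]M,M+\eps]$. Hence $c_{\lambda_2}(M+\eps)>0$. As $a\to\lambda_2$, the value
$c_a(M+\eps)$ tends to this positive number, while $\sup_{\cK_a}|c|\to0$ by
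Lemma~\ref{key}.

(D) The map $(a,t)\mapsto u_a(t)$ is $C^1$. So, for $t\in I_0$ and
$a>\lambda_2$,
$$u_a(t)\leq t\psi+C(a-\lambda_2)\leq M+C(a-\lambda_2).$$
By \eqref{minmax}, and because $f'(M)=f''(M)=0$,
$$
\mu_2\leq-(a-\lambda_2)+f'\bigl(M+C(a-\lambda_2)\bigr)
=-(a-\lambda_2)+o(a-\lambda_2).
$$
The right side does not depend on $t$ and is negative for $a$ close to
$\lambda_2$.
\end{proof}

\section{Global bifurcation at and slightly above $\lambda_2$}\label{final}

\begin{proof}[Proof of {\rm Theorems~\ref{at} and~\ref{above}}]
Let $\lambda_2\leq a<\lambda_2+\delta$, with $\delta$ from Lemma~\ref{arc}. By
(B) and (C), Proposition~\ref{line} applies. So $\cM$ is a line, and $\bm p_*$
and $\cM^*$ are as stated. It remains to describe the half $\{\mu_1<0\}$. By (A),
it contains the arc $\Gamma_a(I)$.

The set $\{t\in I:\Gamma_a(t)\in\cK_a\}$ is closed. It contains $I_0$ by (D) and
lies in the interior of $I$ by (B). Let $t_\flat$ and $t_\sharp$ be its smallest
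and largest elements, and put
$$
\bm p_\flat=(c_\flat,u_\flat)=\Gamma_a(t_\flat),\qquad
\bm p_\sharp=(c_\sharp,u_\sharp)=\Gamma_a(t_\sharp).
$$
By continuity $\mu_2=0$ at these points, so they are degenerate, of Morse index
one.

Removing $\Gamma_a([t_\flat,t_\sharp])$ from $\{\mu_1<0\}$ leaves two open arcs.
Call $\cM^\sharp$ the one that ends at $\bm p_*$, and $\cM^\flat$ the other. On
both of them $\mu_1<0<\mu_2$, so they are graphs made of nondegenerate solutions
of Morse index one. As we move away from the removed part, $c$ is strictly
monotone: it increases to $c_*$ along $\cM^\sharp$ and decreases to $-\infty$
along $\cM^\flat$. By (A), $c_a'>0$ on $I\setminus[t_\flat,t_\sharp]$. Therefore
$\cM^\sharp$ is attached at $\bm p_\sharp$ and is a graph over $]c_\sharp,c_*[$,
while $\cM^\flat$ is attached at $\bm p_\flat$ and is a graph over
$]-\infty,c_\flat[$.

If $a=\lambda_2$, then $\cK_a=\cL$. So the removed part is $\cL$, on which
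$\mu_1<0=\mu_2$, and $c_\flat=c_\sharp=0$. This proves Theorem~\ref{at}.

If $a>\lambda_2$, then $\mu_2<0$ on $\Gamma_a(I_0)$ by (D). Hence
$t_\flat=-M/\beta-\eps_\flat$ and $t_\sharp=M+\eps_\sharp$ with
$\eps_\flat,\eps_\sharp>0$. We set
$$
\cM^\natural=\Gamma_a(\,]t_\flat,t_\sharp[\,),\qquad c^\natural=c_a,\qquad
y^\natural(t)=u_a(t)-t\psi.
$$
By (A), the Morse index on $\cM^\natural$ is one or two. Since $0\in I_0$, (A)
also gives $(c^\natural)'(0)<0$.

Finally, $c^\natural(0)=0$, so $c^\natural(-s)>0>c^\natural(s)$ for some small
$s>0$. As $\cM$ is traversed, $c$ goes from $-\infty$ to $c^\natural(-s)>0$, then
to $c^\natural(s)<0$, then to $c_*>0$, and back to $-\infty$. Every value close
enough to zero is thus taken at least four times. This proves
Theorem~\ref{above}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AP} A.~Ambrosetti and G.~Prodi, On the inversion of some differentiable
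mappings with singularities between Banach spaces, \emph{Ann. Mat. Pura Appl.}
(4) {\bf 93} (1972), 231--246.

\bibitem{B} H.~Berestycki, Le nombre de solutions de certains probl\`emes
semi-lin\'eaires elliptiques, \emph{J. Funct. Anal.} {\bf 40} (1981), 1--29.

\bibitem{BP} M.~S.~Berger and E.~Podolak, On the solutions of a nonlinear
Dirichlet problem, \emph{Indiana Univ. Math. J.} {\bf 24} (1975), 837--846.

\bibitem{CR} M.~G.~Crandall and P.~H.~Rabinowitz, Some continuation and
variational methods for positive solutions of nonlinear elliptic eigenvalue
problems, \emph{Arch. Rational Mech. Anal.} {\bf 58} (1975), 207--218.

\bibitem{GT} D.~Gilbarg and N.~S.~Trudinger, \emph{Elliptic Partial Differential
Equations of Second Order}, 2nd ed., Springer, Berlin, 1983.

\bibitem{G} P.~M.~Gir\~ao, Bifurcation curves of a logistic equation when the
linear growth rate crosses a second eigenvalue, arXiv:1406.7415. Statement
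numbers refer to this version.

\bibitem{GP} P.~M.~Gir\~ao and M.~P\'erez-Llanos, Bifurcation curves of a
diffusive logistic equation with harvesting orthogonal to the first
eigenfunction, arXiv:1407.0163.

\bibitem{Ka} T.~Kato, \emph{Perturbation Theory for Linear Operators}, 2nd ed.,
Springer, Berlin, 1976.

\bibitem{K} P.~Korman, Exact multiplicity of solutions for some semilinear
Dirichlet problems, arXiv:1609.07126.

\bibitem{OSS} S.~Oruganti, J.~Shi and R.~Shivaji, Diffusive logistic equation
with constant yield harvesting, I: Steady states, \emph{Trans. Amer. Math. Soc.}
{\bf 354} (2002), 3601--3619.

\end{thebibliography}

\end{document}
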